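# Imaginaries and thorn-forking in real closed fields with a Mann group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a real closed field and $G$ a dense subgroup of $R^{>0}$ with the Mann property. We prove that $(R,G)$ weakly eliminates imaginaries after adding the single sort $R^{>0}/G$, and that it is always rosy. It is superrosy exactly when the $p$-th powers have finite index in $G$ for every prime $p$. We describe thorn-independence for all imaginaries and, in the superrosy case, compute all their ranks. We also show that $R^{>0}/G$ is unstable, answering a question of Berenstein, Ealy and Günaydın.

## 1. Introduction

A subgroup $G\le R^{>0}$ has the *Mann property* if every equation $a_1x_1+\dots+a_nx_n=1$ with $a_i\in R^\times$ has only finitely many nondegenerate solutions in $G$. A solution is nondegenerate if no nonempty subsum vanishes. It suffices to check rational coefficients [DG, Proposition 5.6], so the property passes to elementary extensions. Write $G^{[n]}=\{g^n:g\in G\}$.

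### Previous results

Suppose that $G$ is dense, has the Mann property, and has $G/G^{[p]}$ finite for every prime $p$. Berenstein, Ealy and Günaydın [BEG, Theorems 1.1 and 1.2] proved:

- $(R,G)$ is superrosy of þ-rank $\omega$, and $G$ has þ-rank $1$.
- $(R,G)$ eliminates imaginaries once one adds codes for all "basic small" sets. These codes are not classified there.

Under the same hypotheses, Eleftheriou [El] proved elimination of imaginaries for the structure induced on $G$, over parameters that are algebraically independent over $G$. This does not cover the imaginaries of the pair. To my knowledge, these are the best previous results on these questions for $(R,G)$.

More is known for other pairs. Pillay [P] described the imaginaries of pairs of algebraically closed fields, and Boxall [Bo] obtained weak elimination to Pillay's sorts. Zhu [Zh] recently characterized forking between these imaginaries. D'Elbée [dE] proved weak elimination with a quotient sort for algebraically closed fields of positive characteristic with a generic additive subgroup. Göral [Gö] computed independence and ranks in algebraically closed fields with a Mann group.

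### New results

Put $V=R^{>0}/G$, with quotient map $\pi$, and let $M$ be the two-sorted structure $(R,V,\pi)$.

**Theorem A.** Let $G$ be any dense subgroup of $R^{>0}$ with the Mann property.

1. $M$ weakly eliminates imaginaries, without naming parameters.
2. $M$ eliminates imaginaries after adding sorts for the finite subsets of the powers $V^n$.
3. No finite collection of sorts of $M^{\rm eq}$ gives full elimination of imaginaries, even with parameters.

**Theorem B.** Let $G$ be any nontrivial subgroup of $R^{>0}$ with the Mann property.

1. $(R,G)$ is rosy if and only if $G$ is dense.
2. $(R,G)$ is superrosy if and only if $G$ is dense and every $G/G^{[p]}$ is finite.

The "if" direction of B(2) is due to [BEG]. The main content of Theorem B is rosiness with no hypothesis on indices. It applies, for example, to the group generated by infinitely many algebraically independent positive reals.

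For a set $A$ of imaginaries in a monster model, put
$$K_A=\operatorname{acl}^{\rm eq}(A)\cap R,\qquad \Lambda_A=\{x>0:\pi(x)\in\operatorname{acl}^{\rm eq}(A)\}.$$
Let $\perp^{\rm alg}$ denote algebraic independence of the generated fields.

**Theorem C.** Let $G$ be dense with the Mann property, and let $A,B,C$ be sets of imaginaries. Then $A$ and $B$ are þ-independent over $C$ if and only if
$$K_{AC}\perp^{\rm alg}_{K_C}K_{BC},\qquad \Lambda_{AC}\perp^{\rm alg}_{\Lambda_C}\Lambda_{BC},\qquad \Lambda_{AC}\cap\Lambda_{BC}=\Lambda_C .$$
If every $G/G^{[p]}$ is finite, then every imaginary $e$ satisfies
$$U^{\text{þ}}(e/C)=\omega\cdot\operatorname{trdeg}(\Lambda_{Ce}/\Lambda_C)+\dim_{\mathbb Q}\big((\Lambda_C\cap K_{Ce})/K_C^{>0}\big).$$
In that case the þ-rank of a nonempty $C$-definable $D\subseteq R^n$ is $\max_{a\in D}U^{\text{þ}}(a/C)$.

The ranks computed in [BEG, Theorem 1.1] are the cases $D=G$ and $D=R$. In [BEG, §6] it is asked whether $R^{>0}/G$ is superstable. The answer is no.

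**Proposition D.** For $G$ dense with the Mann property, the structure induced on $V$ interprets $(R,G)$. In particular, it is unstable.

We do not treat dense pairs of o-minimal structures, which the axiomatic part of [BEG] also covers.

### Standard facts

A *strict independence relation* is a ternary relation satisfying invariance, monotonicity, base monotonicity, transitivity, normality, extension, finite character, local character and anti-reflexivity. We use the following.

- A theory $T$ is rosy if and only if $T^{\rm eq}$ has a strict independence relation. In that case þ-independence is one, and is implied by every other [A].
- Superrosiness is equivalent to all $U^{\text{þ}}$-ranks being ordinals. The $U^{\text{þ}}$-rank of a type is at most the þ-rank of each of its formulas [EO].
- Neumann's lemma: if $N$ is algebraically closed and $A$ is any set, then $\sigma(A)\cap A\subseteq N$ for some automorphism $\sigma$ of the monster model fixing $N$.

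## 2. Frames and types

We work in a monster model. *Small* always means of cardinality below its saturation. Until §7, $G$ is dense and has the Mann property.

Write $K^+=K^{>0}$, and let $\operatorname{rc}(X)$ be the real closure in $R$ of the field generated by $X$. We regard $R^+$ as a multiplicatively written $\mathbb Q$-vector space. The span of $X$ is $[X]$, and the span of a subgroup $\Lambda$ is $\bar\Lambda$. For small $A\subseteq M^{\rm eq}$, put $\operatorname{cl}(A)=\operatorname{acl}^{\rm eq}(A)\cap M$.

The group $V$ is divisible, and its $p$-torsion $V[p]$ is isomorphic to $G/G^{[p]}$. Let $S$ be the set of primes for which this group is finite.

**Definition.** A *frame* is a pair $E=(K,\Lambda)$, where $K$ is a small real closed subfield of $R$, $\Lambda$ is a group with $GK^+\subseteq\Lambda\subseteq R^+$, the quotient $W=\Lambda/G$ is small, and:

> **(F)** Elements of $\Lambda$ that are multiplicatively independent over $K^+$ are algebraically independent over $K$.

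We identify $E$ with $K\cup W\subseteq M$. A frame $E_i$ has components $K_i,\Lambda_i,W_i$, and similarly for other decorations.

Condition (F) passes to subgroups and depends only on $\bar\Lambda$. It can be checked on a single basis of $\bar\Lambda$ over $K^+$. It is equivalent to the $K$-linear independence of elements of $\Lambda$ lying in distinct cosets of $K^+$. Grouping terms by cosets and using positivity, we get:

> **(P)** If $\lambda_0=\lambda_1+\dots+\lambda_n$ with all $\lambda_i\in\Lambda$, then all $\lambda_i$ lie in one coset of $K^+$.

**Lemma 2.1.** Let $(K,\Lambda)$ be a frame. Let $X\subseteq\bar\Lambda$ be multiplicatively independent over $K^+$, and let $T\subseteq R^+$ be algebraically independent over $\Lambda$, both small. Put $K'=\operatorname{rc}(KXT)$. Then $(K',\Lambda K'^+)$ is a frame, and $\bar\Lambda\cap K'^+=K^+[X]$.

*Proof.* Extend $X$ to a basis $X\sqcup Z$ of $\bar\Lambda$ over $K^+$. Then $XZT$ is algebraically independent over $K$, so $Z$ is algebraically independent over $K'$. Thus $Z$ is a basis of $\bar\Lambda K'^+$ over $K'^+$, and both claims follow. ∎

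We call such a field $K'$ *special over $E$*. Every small set $a\subseteq R$ lies in a special field contained in $\operatorname{rc}(\Lambda a)$. If $a$ is finite, then $X$ and $T$ can be taken finite.

**Lemma 2.2.** For every small $A\subseteq M^{\rm eq}$, $\operatorname{cl}(A)$ is a frame.

*Proof.* Only (F) needs proof. If it fails, take a shortest $K_A$-linear relation among elements of $\Lambda_A$ in distinct cosets of $K_A^+$. Dividing by one term gives a nondegenerate relation
$$\varepsilon_1\lambda_1+\dots+\varepsilon_n\lambda_n=1,\qquad \varepsilon_i=\pm1,\quad \lambda_i\in\Lambda_A\setminus K_A.$$
Consider the nondegenerate solutions of $\sum\varepsilon_ix_i=1$ with $\pi(x_i)=\pi(\lambda_i)$. They form a set definable over $\operatorname{cl}(A)$. This set is finite by the Mann property with coefficients $\varepsilon_i\lambda_i$. Hence $\lambda_i\in K_A$, a contradiction. ∎

**Lemma 2.3.** If $(K,\Lambda)$ is a frame, then every nonalgebraic positive cut over a small subfield of $R$ is realized by an element transcendental over $\Lambda$.

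*Proof.* It suffices to find one transcendental $t>0$, since $tG$ is definable and dense. Using Lemma 2.2, enlarge $K$ to contain representatives of $\Lambda/G$. We may thus assume $\Lambda=GK^+$.

Suppose there is no such $t$. By compactness, there is $m$ such that every element of $R$ is algebraic over $K(h)$ for some $h\in G^m$. Since $G$ is not small, there are $g_0,\dots,g_m\in G$ multiplicatively independent over $K^+$. Their sum lies in some $K'=\operatorname{rc}(Kh)$ with $h\in G^m$. By Lemma 2.1 and (P), all $g_i$ lie in $K'$. By (F), this contradicts $\operatorname{trdeg}(K'/K)\le m$. ∎

An *isomorphism of frames* consists of an ordered field isomorphism $K\to K'$ and a group isomorphism $W\to W'$ that commute with $\pi$. The next result is a two-sorted version of the back-and-forth argument in [DG].

**Proposition 2.4.** Every isomorphism of frames $\sigma:E\to E'$ is elementary.

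*Proof.* We describe three ways to extend $\sigma$.

**(a)** Let $v\in V\setminus W$ with $v^p\in W$, where $p$ is prime. Keeping $K$ unchanged, we can send $v$ to any $p$-th root of $\sigma(v^p)$ outside $W'$.

Such a root exists. Otherwise $V[p]$ is small, hence finite. Applying $\sigma^{-1}$ and counting would then show that all $p$-th roots of $v^p$ lie in $W$.

**(b)** Let $x\in R^+\setminus K$ with $[x]\subseteq\Lambda$. We can send $x$ to any $x'$ in the corresponding cut over $K'$ such that
$$\pi(x'^{1/n})=\sigma\pi(x^{1/n})\quad\text{for all }n\ge1.$$
These conditions define a directed family of cosets of the dense groups $G^{[n]}$. They can therefore be satisfied in any nonalgebraic positive cut over a small field.

**(c)** Let $x>0$ be transcendental over $\Lambda$. We can send $x$ to any $x'$ in the corresponding cut that is transcendental over $\Lambda'$. Such an $x'$ exists by Lemma 2.3.

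To justify (b) and (c), put $K_1=\operatorname{rc}(Kx)$ and use the frame $(K_1,\Lambda K_1^+)$ of Lemma 2.1. Its group $W_1$ is the quotient of $W\times K_1^+$ by
$$\{(\pi(y)^{-1},y):y\in\Lambda\cap K_1^+\}.$$
Here $\Lambda\cap K_1^+$ equals $K^+[x]$ in (b) and $K^+$ in (c). The same description holds for $x'$, so the kernels correspond and $\sigma$ extends.

Any element of $R$, and hence any element of $V$, can be brought into the domain by countably many steps (a) and finitely many steps (b) and (c). Thus isomorphisms of frames form a back-and-forth system. ∎

## 3. Independence

For frames $E\subseteq E_1,E_2$, write $E_1\perp_EE_2$ if
$$\text{(I1) } K_1\perp^{\rm alg}_KK_2,\qquad \text{(I2) }\Lambda_1\perp^{\rm alg}_\Lambda\Lambda_2,\qquad \text{(I3) }W_1\cap W_2=W.$$

An *adapted basis* of $E_1$ over $E$ is a triple $(X,T,Y)$ such that:

- $X$ is a basis of $\bar\Lambda\cap K_1^+$ over $K^+$;
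- $T\subseteq K_1^+$ is a transcendence basis of $K_1$ over $K(X)$;
- $Y$ is a basis of $\bar\Lambda_1$ over $\bar\Lambda K_1^+$.

If $X\sqcup Z$ is a basis of $\bar\Lambda$ over $K^+$, then $ZY$ is a basis of $\bar\Lambda_1$ over $K_1^+$. By (F), $XTZY$ is algebraically independent over $K$. Hence *$XT$ is a transcendence basis of $K_1$ over $K$, and $TY$ is one of $\operatorname{rc}(\Lambda_1)$ over $\operatorname{rc}(\Lambda)$.* In particular, $K_1$ is special over $E$.

**Lemma 3.1.** Assume (I1) and (I2), and put $K_{12}=\operatorname{rc}(K_1K_2)$. Then $E_1\vee E_2:=(K_{12},\Lambda_1\Lambda_2K_{12}^+)$ is a frame, and
$$\bar\Lambda_1\bar\Lambda_2\cap K_{12}^+=K_1^+K_2^+,\qquad \bar\Lambda_1\cap\bar\Lambda_2=\bar\Lambda .$$

*Proof.* Take adapted bases $(X_i,T_i,Y_i)$. By (I1), $X_1X_2$ extends to a basis $X_1X_2Z$ of $\bar\Lambda$ over $K^+$. By (I2), $X_1X_2ZT_1Y_1T_2Y_2$ is algebraically independent over $K$. So $ZY_1Y_2$ is algebraically independent over $K_{12}$. Since
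$$\bar\Lambda_1=K_1^+[X_2ZY_1],\qquad\bar\Lambda_2=K_2^+[X_1ZY_2],$$
the first two assertions follow.

Write an element of $\bar\Lambda_1\cap\bar\Lambda_2$ accordingly as $k_1x_2zy_1=k_2x_1z'y_2$. Then $y_1=y_2=1$, $z=z'$, and $k_1/x_1=k_2/x_2\in K_1\cap K_2=K$. So the element lies in $\bar\Lambda$. ∎

**Lemma 3.2 (uniqueness up to order).** Suppose $E_1\perp_EE_2$ and $E'_1\perp_EE'_2$. Let $\sigma_i:E_i\to E_i'$ be isomorphisms fixing $E$, whose field parts extend jointly to an ordered field isomorphism $K_{12}\to K'_{12}$. Then $\sigma_1\cup\sigma_2$ is elementary.

*Proof.* Let $(w_1,w_2,k)\in W_1\times W_2\times K_{12}^+$. By Lemma 3.1 and (I3), $w_1w_2\pi(k)=1$ if and only if $k=k_1k_2$ for some $k_i\in K_i^+$ with
$$w_1\pi(k_1)=(w_2\pi(k_2))^{-1}\in W.$$
The given maps and their inverses preserve this condition. They therefore induce an isomorphism $E_1\vee E_2\to E_1'\vee E_2'$. Apply Proposition 2.4. ∎

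Call a frame *closed* if $V/W$ has no $p$-torsion for $p\in S$. The *$S$-closure* of $(K,\Lambda)$ is $(K,\Lambda^S)$, where $x\in\Lambda^S$ means that $x^n\in\Lambda$ for some product $n$ of primes in $S$. It is a closed frame contained in $\operatorname{cl}(E)$. In particular, every $\operatorname{cl}(A)$ is closed.

**Lemma 3.3 (existence with prescribed order).** Let $E\subseteq E_1,E_2$ be frames, with $E$ closed. There is $\sigma\in\operatorname{Aut}(M/E)$ with $\sigma E_1\perp_EE_2$.

Moreover, let $a$ be a transcendence basis of $K_1$ over $K$. Let $q$ be any ordered field type over $K_2$ that extends the type of $a$ over $K$ and asserts algebraic independence over $K_2$. Then we can require $\sigma a\models q$.

*Proof.* Such a $q$ always exists. Take an adapted basis $(X,T,Y)$ of $E_1$ over $E$. We may assume $a=XT$.

Put $W^\circ=W_1\cap\pi(\bar\Lambda)$. Then $W^\circ/W$ is a torsion group with no $p$-torsion for $p\in S$. So $W^\circ$ is obtained from $W$ by successively adjoining $p$-th roots with $p\notin S$. Extend the identity of $E$ to $W^\circ$ by steps (a). When the current group is $U$, choose the new root outside the small group $\sigma(U)W_2$. This is possible because $V[p]$ is not small, and it preserves the equality $\sigma(U)\cap W_2=W$. Thus $\sigma(W^\circ)\cap W_2=W$.

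Next adjoin the elements of $X$ by steps (b), then those of $T$ and $Y$ by steps (c). For $XT$, choose each image in the cut prescribed by $q$ over $K_2$ and the earlier images. For $TY$, use Lemmas 2.2 and 2.3 to make each image transcendental over $\Lambda_2$ and the earlier images.

By Proposition 2.4, the resulting map extends to an automorphism $\sigma$. Conditions (I1) and (I2) hold by construction. By Lemma 3.1, $\sigma W_1\cap W_2\subseteq\pi(\bar\Lambda)$. Hence $\sigma W_1\cap W_2=\sigma(W^\circ)\cap W_2=W$. ∎

Taking $E_1=E_2=\operatorname{cl}(E)$ shows that every closed frame satisfies $\operatorname{cl}(E)=E$. With Lemma 2.1, this gives:

**Corollary 3.4.** Let $E$ be a frame.

1. $\operatorname{cl}(E)$ is the $S$-closure of $E$.
2. If $K'$ is special over $E$, then $\operatorname{cl}(EK')\cap R=K'$.
3. For small $a\subseteq R$, $\operatorname{rc}(\Lambda_{Ea})=\operatorname{rc}(\Lambda a)$.

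For arbitrary small sets, let $A\perp_CB$ mean $\operatorname{cl}(AC)\perp_{\operatorname{cl}(C)}\operatorname{cl}(BC)$. This is the condition in Theorem C.

**Proposition 3.5.** On subsets of $M$, $\perp$ is a symmetric strict independence relation.

*Proof.* Invariance, symmetry, monotonicity, normality, transitivity, finite character and anti-reflexivity follow from the corresponding properties of algebraic independence and intersections. Extension follows from Lemma 3.3, symmetry and transitivity.

*Base monotonicity.* Suppose $E_1\perp_EE_2$ and $E\subseteq F\subseteq E_2$, all closed. Then $\operatorname{cl}(E_1F)$ is the $S$-closure of $E_1\vee F$. So this frame and $E_2$ satisfy (I1) and (I2) over $F$.

For (I3), suppose $\lambda\in\Lambda_2$ and $\lambda^n=\lambda_1\lambda_Fk$. Here $n$ is a product of primes in $S$, $\lambda_1\in\Lambda_1$, $\lambda_F\in\Lambda_F$, and $k\in\operatorname{rc}(K_1K_F)^+$. Lemma 3.1 gives $k=k_1k_2$ with $k_i\in K_i^+$. Then $k_2\in\operatorname{rc}(K_1K_F)\cap K_2=K_F$, and $\lambda_1k_1\in\Lambda_1\cap\Lambda_2=\Lambda$. Thus $\lambda^n\in\Lambda_F$. Since $F$ is closed, $\lambda\in\Lambda_F$.

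*Local character.* Given $A$ and $B$, put $\kappa=|A|+\aleph_0$. Choose $C_0\subseteq C_1\subseteq\dots\subseteq B$, each of size at most $\kappa$, such that
$$K_{AC_n}\perp^{\rm alg}_{K_{C_{n+1}}}K_B,\qquad \Lambda_{AC_n}\perp^{\rm alg}_{\Lambda_{C_{n+1}}}\Lambda_B,\qquad \Lambda_{AC_n}\cap\Lambda_B\subseteq\Lambda_{C_{n+1}}.$$
This is possible because $K_{AC_n}$ and $\Lambda_{AC_n}/G$ have size at most $\kappa$, and all the groups contain $G$. Then $A\perp_CB$ for $C=\bigcup_nC_n$. ∎

## 4. The triangle lemma

Fix a closed frame $E=(K,\Lambda)$. For a finite tuple $a$ from $R$, put
$$\langle a\rangle=\operatorname{cl}(Ea)\cap R,\qquad H_a=\bar\Lambda\cap\langle a\rangle^+,$$
$$d(a)=\operatorname{trdeg}(a/\Lambda),\qquad \ell(a)=\dim_{\mathbb Q}H_a/K^+ .$$
By Corollary 3.4 and the existence of adapted bases, $\langle a\rangle$ is the smallest special field containing $a$, and
$$\operatorname{trdeg}(\langle a\rangle/K)=d(a)+\ell(a)<\infty. \tag{1}$$
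Consequently, $\langle a\rangle=\operatorname{rc}(H_aT)$ for any transcendence basis $T$ of $\langle a\rangle$ over $\Lambda$. Let $\rho(a)=(d(a),\ell(a))\in\mathbb Z^2$, ordered lexicographically.

**Lemma 4.1.** The condition $d(a)\ge k$ is type-definable over $E$. The function $\rho$ attains a maximum on every nonempty type-definable subset of $R^n$.

*Proof.* The group $\Lambda$ is a small union of $E$-definable cosets of $G$. Algebraic dependence over $\Lambda$ is therefore a small disjunction of formulas over $E$. This gives the first claim.

For the second, restrict to the type-definable subset on which $d$ takes its largest value $k$. Each $a$ in this subset satisfies a formula over $E$ of the following kind: for some $x_1,\dots,x_m$ in specified cosets of $G$ in $\Lambda$, specified polynomials witness that $a$ is algebraic over $x_1,\dots,x_m$ and $k$ specified coordinates of $a$. When $d(a)=k$, such a formula implies $\ell(a)\le m$, by Lemma 2.1. Compactness now bounds $\ell$. ∎

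**Lemma 4.2.** For finite tuples $a,b,c$ from $R$,
$$\rho(abc)+\rho(b)\le\rho(ab)+\rho(bc). \tag{2}$$
If equality holds, then $\langle ab\rangle\perp^{\rm alg}_{\langle b\rangle}\langle bc\rangle$ and $H_{abc}=H_{ab}H_{bc}$. Equality holds whenever $a\perp_{Eb}c$.

*Proof.* The function $d$ is submodular, so (2) is strict unless the first coordinates agree. Assume that they agree.

Choose a transcendence basis of $\langle b\rangle$ over $\Lambda$, and extend it to such bases of $\langle ab\rangle$ and $\langle bc\rangle$. The union is algebraically independent over $\Lambda$. So $\operatorname{rc}(\langle ab\rangle\langle bc\rangle)$ is special, and equals $\langle abc\rangle$. Lemma 2.1 gives $H_{abc}=H_{ab}H_{bc}$. Since $H_b\subseteq H_{ab}\cap H_{bc}$, inequality (2) follows. By (1), equality is now equivalent to $\langle ab\rangle\perp^{\rm alg}_{\langle b\rangle}\langle bc\rangle$.

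If $a\perp_{Eb}c$, then (I2) makes the first coordinates agree, and (I1) gives equality. ∎

The next proposition is the central step. The stabilizer argument in its proof is the case of tori of Ziegler's lemma on three pairwise independent group elements [Zi].

**Proposition 4.3 (triangle lemma).** Suppose equality holds in (2) for every ordering of $a_1,a_2,a_3$, and $\operatorname{cl}(Ea_1)\cap\operatorname{cl}(Ea_2)=E$. Then $a_1\perp_Ea_2$.

*Proof.* Write $A_i=\langle a_i\rangle$, $A_{ij}=\langle a_ia_j\rangle$, $H_i=H_{a_i}$ and $H_{ij}=H_{a_ia_j}$. For $\{i,j,k\}=\{1,2,3\}$, Lemma 4.2 gives
$$A_{ij}\perp^{\rm alg}_{A_j}A_{jk},\qquad H_{ik}\subseteq H_{ij}H_{jk}. \tag{3}$$
We work in the algebraically closed field $R(\sqrt{-1})$.

*Step 1: $A_3\perp^{\rm alg}_KA_{12}$ and $A_1\perp^{\rm alg}_KA_2$.*

By (3), $A_3$ is independent from $A_{12}$ over each of $A_1$ and $A_2$. So the locus over $A_{12}^{\rm alg}$ of any finite tuple from $A_3$ has its field of definition inside
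$$A_1(\sqrt{-1})\cap A_2(\sqrt{-1})=K(\sqrt{-1}).$$
This proves the first assertion. The second follows from it and $A_1\perp^{\rm alg}_{A_3}A_2$, by transitivity.

*Step 2: $A_{ij}=\operatorname{rc}(A_iA_j)$.*

We use only (3), so it suffices to treat $A_{12}$. Put $B=\operatorname{rc}(A_1A_2)$ and $F=\operatorname{rc}(A_1A_2A_3)$. Let $h=(h_1,\dots,h_r)$ be a basis of $H_{12}$ over $K^+$. Write $h=uv$ coordinatewise, with $u\in H_{13}^r$ and $v\in H_{23}^r$.

By (3), the tuples $h,u,v$ are pairwise independent over $F$. Any two determine the third. Hence their loci $P_h,P_u,P_v\subseteq\mathbb G_m^r$ over $F^{\rm alg}$ have the same dimension $s$, and $P_uP_v\subseteq P_h$.

It follows that $xP_v=P_h$ for every $x\in P_u$. The stabilizer $\Theta$ of $P_h$ therefore contains $P_uP_u^{-1}$, and has dimension at least $s$. Since $P_h$ is irreducible of dimension $s$, it is a coset of $\Theta$.

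There are thus $r-s$ independent characters $\chi$ that are constant on $P_h$. Their values $\chi(h)$ lie in $F^{\rm alg}$. By (3) we have $A_{12}\perp^{\rm alg}_BF$. So these values lie in $B$, and $s=\operatorname{trdeg}(h/B)$. They form a set $X\subseteq\bar\Lambda\cap B$ of $r-s$ elements that are multiplicatively independent over $K^+$.

Let $T\subseteq B^+$ be a transcendence basis of $B$ over $\Lambda$. Then $A_{12}=\operatorname{rc}(KhT)$, so
$$\operatorname{trdeg}(B/K)=r+|T|-s=|X|+|T|.$$
Hence $B=\operatorname{rc}(KXT)$ is special, and $B=A_{12}$.

*Step 3: $H_{12}=H_1H_2$.*

Let $h\in H_{12}$, and write $h=uv$ with $u\in H_{13}$ and $v\in H_{23}$. By Step 2, there are a finite tuple $c$ from $A_3$ and polynomials $P\in A_1[z,U]$ and $Q\in A_2[z,U]$ such that $c$ satisfies the condition

> $P(z,\cdot)$ and $Q(z,\cdot)$ are nonzero and have roots whose product is $h$.

This is a constructible condition on $z$ over $A_{12}$. By Step 1, the locus of $c$ over $A_{12}^{\rm alg}$ is defined over $K^{\rm alg}$. So some tuple from $K^{\rm alg}$ satisfies the condition. Thus $h=u'v'$ with $u'\in A_1(\sqrt{-1})$ and $v'\in A_2(\sqrt{-1})$. Taking moduli gives $h=b_1b_2$ with $b_i\in A_i^+$.

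Choose $n\ge1$ with $h^n\in\Lambda$. Then
$$\pi(b_1^n)=\pi(h^n)\pi(b_2^{-n})\in\operatorname{cl}(Ea_1)\cap\operatorname{cl}(Ea_2)=E.$$
So $b_1\in\bar\Lambda$, and hence also $b_2\in\bar\Lambda$. This proves Step 3.

Since $H_1\cap H_2=K^+$, Step 3 gives $\ell(a_1a_2)=\ell(a_1)+\ell(a_2)$. Steps 1 and 2 give the same additivity for transcendence degree over $K$. By (1), $d(a_1a_2)=d(a_1)+d(a_2)$, which is (I2) by Corollary 3.4(3). Step 1 gives (I1), and (I3) holds by hypothesis. ∎

## 5. Proof of Theorem A

### Weak elimination

Let $e$ be an imaginary and $E=(K,\Lambda)=\operatorname{cl}(e)$. We must show $e\in\operatorname{dcl}^{\rm eq}(E)$.

Write $e=f(a)$, where $a\in R^N$ and $f$ is definable over $K$. Replacing $a$ by a transcendence basis of $\langle a\rangle$ over $K$, we may assume that $a$ is algebraically independent over $K$ and that $\langle a\rangle=\operatorname{rc}(Ka)$. We may also assume $N>0$.

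**Step 1: there is $b\equiv_{Ee}a$ with $a\perp_Eb$.**

We use the maximal rank argument familiar from [CH] and [P]. Let
$$\Sigma=\{ab:\ b\equiv_{Ee}a,\ \operatorname{cl}(Ea)\cap\operatorname{cl}(Eb)=E\}.$$
This set is nonempty, by Neumann's lemma over $\operatorname{acl}^{\rm eq}(e)$. It is type-definable, because its last condition says that no element of $\operatorname{cl}(Ea)\setminus E$ is algebraic over $Eb$. By Lemma 4.1, choose $ab\in\Sigma$ with $\mu=\rho(ab)$ maximal.

By Lemma 3.3, choose $c\equiv_{\operatorname{cl}(Ea)}b$ with $c\perp_{Ea}b$. Then $c\equiv_{Ee}a$, $\rho(ac)=\mu$, and Lemma 4.2 gives
$$\rho(abc)=2\mu-\rho(a).$$
Also $\operatorname{cl}(Eb)\cap\operatorname{cl}(Ec)\subseteq\operatorname{cl}(Eb)\cap\operatorname{cl}(Ea)=E$. So $bc$ is conjugate over $Ee$ to a member of $\Sigma$, and $\rho(bc)\le\mu$.

Since $\rho(a)=\rho(b)=\rho(c)$, inequality (2) forces $\rho(bc)=\mu$. Equality therefore holds in (2) for every ordering of $a,b,c$. Proposition 4.3 gives $a\perp_Eb$.

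**Step 2: reduction to a semialgebraic relation.**

Let $p=\operatorname{tp}(a/E)$, and let $p_0$ be the ordered field type of $a$ over $K$. Let $I$ be the set of pairs $(x,y)$ of realizations of $p$ with $x\perp_Ey$.

The set $I$ is type-definable over $E$. Indeed, (I1) says that $xy$ is algebraically independent over $K$, and (I2) says that $d(xy)\ge2d(a)$. To express $\operatorname{cl}(Ex)\cap\operatorname{cl}(Ey)=E$, enumerate $\operatorname{cl}(Ea)\setminus E$ as $a^*$. The condition says that there are disjoint tuples $x^*,y^*$ with $xx^*\equiv_Eaa^*\equiv_Eyy^*$. This is type-definable by compactness.

By Lemma 3.2, the type over $E$ of a pair in $I$ is determined by its ordered field type over $K$. By compactness, there is a $K$-semialgebraic $Z\subseteq R^N\times R^N$ such that
$$f(x)=f(y)\iff Z(x,y)\qquad\text{for }(x,y)\in I.$$

Suppose $x,y,z$ realize $p_0$ and $xyz$ is algebraically independent over $K$. Two applications of Lemma 3.3 produce a triple with the same ordered field type over $K$, all of whose pairs lie in $I$. Hence
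$$Z(x,y)\ \Longrightarrow\ \big(Z(x,z)\Leftrightarrow Z(y,z)\big). \tag{4}$$
By compactness, there is a $K$-semialgebraic set $C$ in $p_0$ such that (4) holds whenever $x,y,z\in C$ and $xyz$ is algebraically independent over $K$.

**Step 3: $f$ is constant on $p$.**

Write $Z_x=\{z:Z(x,z)\}$. Define a $K$-semialgebraic equivalence relation on $R^N$ by
$$x\sim y\iff\dim\big(C\cap(Z_x\triangle Z_y)\big)<N.$$
The pair from Step 1 satisfies $Z(a,b)$, so (4) gives $a\sim b$. Since $b$ is algebraically independent over $K(a)$, the class of $a$ has dimension $N$.

By definable choice and the fibre dimension formula, only finitely many classes have dimension $N$. As $K\preceq R$ in the ordered field language, the class of $a$ contains some $c_0\in K^N$. Thus $p_0(x)$ implies $x\sim c_0$.

Moreover, $b\in C\cap Z_a$ is algebraically independent over $K(a)$, so $b\in Z_{c_0}$. Thus $p_0(y)$ implies $y\in Z_{c_0}$.

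Now let $(x,y)\in I$. Then $x\sim c_0$, and $y\in C\cap Z_{c_0}$ is algebraically independent over $K(x)$. Hence $y\in Z_x$, and $f(x)=f(y)$.

Finally, given any $a'\models p$, choose $y\models p$ with $y\perp_Eaa'$. Then $f(a')=f(y)=f(a)=e$. So $e\in\operatorname{dcl}^{\rm eq}(E)$, which proves A(1).

### Full elimination

By A(1), $e\in\operatorname{dcl}^{\rm eq}(r,v)$ for some $(r,v)\in R^m\times V^n$ algebraic over $e$. Since $R$ is ordered, $r$ is definable over $e$. Hence $e$ is interdefinable with $r$ together with the finite set of conjugates of $v$ over $e$. This proves A(2).

### Finitely many sorts do not suffice

Fix a closed frame $E$ of parameters and finitely many sorts. Choose $N\geq 1$ such that each element of these sorts is definable from $N$ elements of $R$. Let $n=N+2$. Take $t_1,\dots,t_n>0$ algebraically independent over $\Lambda$, and put $v_i=\pi(t_i)$.

Let $\Lambda_1$ be the group generated by $\Lambda$ and the $t_i$. Then $(K,\Lambda_1)$ is a frame. By Proposition 2.4, each permutation of the $v_i$ extends to an automorphism over $E$. Let $e$ code $\{v_1,\dots,v_n\}$.

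Suppose $e$ is interdefinable over $E$ with a tuple $(e_j)$ from the given sorts. Each $\operatorname{cl}(Ee_j)$ lies in $(K,\Lambda_1^S)$. The space $\bar\Lambda_{Ee_j}/\bar\Lambda$ is a permutation-invariant subspace of $\bar\Lambda_1/\bar\Lambda\cong\mathbb Q^n$. By Corollary 3.4(3), its dimension is at most $N<n-1$. It therefore lies in the line spanned by $t_1\cdots t_n$.

So every $\operatorname{cl}(Ee_j)$ lies in the closed frame
$$F=\big(K,\ \Lambda_1^S\cap\bar\Lambda[t_1\cdots t_n]\big).$$
By A(1), $e$ is definable over $F$. Hence $v_1\in\operatorname{cl}(F)=F$, which is false. This proves A(3). ∎

## 6. Proof of Theorem C

By Theorem A, every set $A$ of imaginaries is definable over $\operatorname{cl}(A)$. Proposition 3.5 therefore shows that $\perp$ is a strict independence relation on $M^{\rm eq}$. Thus **$M$ is rosy**, and $\perp$ implies þ-independence.

### Thorn-independence implies $\perp$

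By finite character, extension and symmetry, it suffices to consider finite tuples $a,b$ from $R$ that are þ-independent over a closed frame $E$. Take an $Eb$-indiscernible þ-Morley sequence $(a_i)_{i<\omega}$ over $E$, with $a_0=a$.

The value of $\rho$ on $n$ distinct terms of the sequence depends only on $n$. Call it $\rho_n$. The differences $\rho_{n+1}-\rho_n$ lie in $\mathbb N^2$ and are lexicographically nonincreasing by (2). So they are eventually constant.

For large $m$, the first three blocks of length $m$ therefore satisfy equality in (2) in every order. The closures over $E$ of two such blocks meet in $E$, by þ-independence. Proposition 4.3 gives $a_{<m}\perp_Ea_m$ for all large $m$. By indiscernibility and monotonicity, this holds for all $m$.

Thus the fields $\langle a_i\rangle$ form an algebraically independent family over $K$. Since $\langle b\rangle$ has finite transcendence degree over $K$, it is algebraically independent from some $\langle a_i\rangle$ over $K$. By indiscernibility we can take $i=0$, which is (I1). The same argument for the tuples $a_i$ and $b$ over $\Lambda$ gives (I2). Condition (I3) follows directly from þ-independence. Hence $a\perp_Eb$.

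### Ranks

Assume now that $S$ contains all primes. Then closed frames satisfy $\Lambda=\bar\Lambda$. For such frames, (I3) follows from (I1) and (I2) by Lemma 3.1.

Let $E$ be closed and $e$ an imaginary. Let $(X,T,Y)$ be an adapted basis of $F=\operatorname{cl}(Ee)$ over $E$. It is finite, because $F\subseteq\operatorname{cl}(Ea)$ for some finite tuple $a$ from $R$. Put
$$d(e/E)=|T|+|Y|,\qquad \ell(e/E)=|X|,\qquad r(e/E)=\omega\cdot d(e/E)+\ell(e/E).$$
We must show $U^{\text{þ}}=r$.

**Claim.** For closed $E'\supseteq E$, we have $r(e/E')\le r(e/E)$, with equality if and only if $e\perp_EE'$.

*Proof.* Apply Corollary 3.4(3) over $E'$ to $K_F$ together with representatives of $\Lambda_F/G$. This gives $d(e/E')=\operatorname{trdeg}(\Lambda_F/\Lambda')$. This is at most $d(e/E)$, with equality exactly when (I2) holds.

Assume (I2), so that $TY$ is algebraically independent over $\Lambda'$. Put $K''=\operatorname{rc}(K'XT)$. By Lemma 2.1, $(K'',\Lambda'K''^+)$ is a frame and $\Lambda'\cap K''^+=K'^+[X]$. Since $Y$ is algebraically independent over $\Lambda'K''^+$, the pair $(K'',\Lambda'\Lambda_FK''^+)$ is also a frame. Its $S$-closure is $\operatorname{cl}(E'e)$.

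So $\ell(e/E')$ is the multiplicative rank of $X$ over $K'^+$. This is at most $|X|$. By (F), equality holds exactly when $XT$ is algebraically independent over $K'$, which is (I1). ∎

The claim gives $U^{\text{þ}}\le r$. We prove the reverse inequality by induction on $r$. By the claim, any extension that lowers $r$ þ-forks.

If $X\ne\emptyset$, take $x\in X$ and $E'=\operatorname{cl}(Ex)$. By Lemma 2.1 and the computation above, $d$ is unchanged and $\ell$ drops by exactly one. This settles the successor case.

Suppose $X=\emptyset$ and $d=d(e/E)>0$. Take $t\in T\cup Y$. For any $m$, choose $g_1,\dots,g_m\in G$ multiplicatively independent over $K^+$, and put
$$s=1+g_1+\dots+g_m,\qquad E'=\operatorname{cl}(E,t/s).$$
Then $d(e/E')=d-1$. Since $t/s$ is transcendental over $\Lambda$, Lemma 2.1 shows that the $g_i$ remain multiplicatively independent over $K'^+$. Also $s\in\Lambda_{E'e}$, so (P) gives $g_i\in K_{E'e}$. Thus $\ell(e/E')\ge m$. As $m$ is arbitrary, induction yields $U^{\text{þ}}(e/E)\ge\omega\cdot d$. This proves $U^{\text{þ}}=r$.

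Finally, let $D\subseteq R^n$ be nonempty and definable over $E$. By Lemma 4.1, $r(D)=\max_{a\in D}r(a/E)$ exists. By extension and the claim, it does not depend on $E$. If a nonempty definable $D'\subseteq D$ þ-divides over the parameters of $D$, then the claim gives $r(D')<r(D)$. By induction, the þ-rank of $D$ is at most $r(D)$. The reverse inequality holds because þ-rank bounds $U^{\text{þ}}$-rank. ∎

## 7. Proofs of Theorem B and Proposition D

Section 6 shows that a dense $G$ gives a rosy structure, which is superrosy if all $G/G^{[p]}$ are finite. It remains to prove the two converses.

**Infinite index prevents superrosiness.** Suppose $G$ is dense and $V[p]$ is infinite. Starting with $v_0=1$, choose $v_{n+1}\notin\operatorname{acl}^{\rm eq}(v_n)$ with $v_{n+1}^p=v_n$. By saturation, there is $g\in G$ with $\pi(g^{1/p^n})=v_n$ for all $n$. Then
$$v_{n+1}\in\operatorname{dcl}^{\rm eq}(g)\setminus\operatorname{acl}^{\rm eq}(v_0,\dots,v_n).$$
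So the types $\operatorname{tp}(g/v_0\dots v_n)$ form an infinite þ-forking chain, and $U^{\text{þ}}(g)=\infty$.

**Failure of density prevents rosiness.** Suppose $G\neq\{1\}$ is not dense. We first find a $\emptyset$-definable equivalence relation on $R^+$ with infinitely many classes having interior.

If the topological closure $H$ of $G$ in $R^+$ has interior, it is a proper open subgroup. The quotient $R^+/H$ is nontrivial and divisible, hence infinite, and we use the cosets of $H$. Otherwise $G$ is infinite and nowhere dense. In that case, call two elements equivalent if the same elements of $G$ lie below them.

By saturation, there is a bounded open interval $J$ that meets infinitely many classes in sets with interior. For any small ordinal length, we construct nested nonempty open intervals $J_\alpha$, affine maps $\varphi_\alpha$, and classes $e_\alpha$.

Let $B_\alpha$ consist of the earlier maps and classes. Choose $\varphi_\alpha$ mapping $J_\alpha$ onto $J$. Choose a class $e_\alpha\notin\operatorname{acl}^{\rm eq}(B_\alpha\varphi_\alpha)$ with interior in $J$. Then choose $J_{\alpha+1}\subseteq J_\alpha$ with $\varphi_\alpha(J_{\alpha+1})\subseteq e_\alpha$. At limit stages, use saturation.

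For $x\in\bigcap_\alpha J_\alpha$, each $e_\alpha$ is definable over $x\varphi_\alpha$. So $\operatorname{tp}(x/B_{\alpha+1})$ þ-forks over $B_\alpha$ for every $\alpha$. Thus local character fails, and the theory is not rosy. This completes the proof of Theorem B. ∎

**Proof of Proposition D.** Consider the $\emptyset$-definable map
$$\theta:R^+\to V^2,\qquad \theta(x)=(\pi(x),\pi(1+x)).$$
If $\theta(x')=\theta(x)$, then $x'=gx$ and $1+x'=h(1+x)$ for some $g,h\in G$. So $(h,g)$ is a nondegenerate solution of $(1+x)h-xg=1$. By the Mann property, the fibres of $\theta$ are finite. By saturation, their sizes are bounded by some $k$.

Numbering each fibre in increasing order gives a $\emptyset$-definable injection $R^+\to V^2\times\{1,\dots,k\}$. It carries the order, addition, multiplication and $G$ to relations of the structure induced on $V$. Since $(R,G)$ is interpretable in $(R^+,<,+,\cdot,G)$, the proposition follows. ∎
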